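\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ad}{\operatorname{ad}}
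\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Spectrum generating algebras for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\frac12\Delta+V$ be a Schr\"odinger operator on a domain in $\R^n$, bounded below and with discrete spectrum. We classify the potentials $V$ for which $H$ has a finite dimensional spectrum generating Lie algebra of differential operators of arbitrary order, and we determine the algebras that occur. For smooth potentials on $\R^n$, only harmonic oscillators have such an algebra.
\end{abstract}

\vskip 5pt \noindent {\em 2020 Math. Subj. Class.:} 17B81, 17B10, 35J10, 81Q60, 81R05

\section{Introduction}

The spectrum of the harmonic oscillator can be found without solving a differential equation. Its Hamiltonian lies in a finite dimensional Lie algebra, and the other elements of this algebra produce all the eigenfunctions from the ground state. In the 1960s Barut and B\"ohm \cite{BB} and Dothan, Gell-Mann and Ne'eman \cite{DGN} proposed such algebras as a general method in quantum theory. They are now called spectrum generating algebras, see \cite{Do}, \cite{BNB}.

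It is then natural to ask which Hamiltonians the method can reach. Answers are known when the generators are restricted in advance. Niederer \cite{Ni} and Boyer \cite{Bo} classified potentials by the symmetries of the time dependent Schr\"odinger equation that have order one in space and time. For one degree of freedom, the finite dimensional Lie algebras of operators with polynomial coefficients are described in \cite{SZ} and \cite{RST}. Joseph \cite{J} determined how many degrees of freedom are needed to realize a given simple Lie algebra. However, generators of high order cannot simply be ignored. Many potentials other than the oscillator have raising and lowering operators of order three or more, see \cite{VS}, \cite{CFNN}, and in several variables integrals of motion of high order are far from being classified, see \cite{MPW}.

We use the following conventions. The set $\Omega\subseteq\R^n$ is open, connected and nonempty, and $V$ is a smooth real function on $\Omega$. Nothing is assumed about $V$ near the boundary. Differential operators have smooth complex coefficients on $\Omega$, and $A^*$ is the formal adjoint of $A$. We put
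\[
H=-\tfrac12\Delta+V,
\]
and fix a self-adjoint extension of $H|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)$ which is bounded below and has compact resolvent. Its eigenspaces are denoted by $\cE_\lambda$, and $\cE=\bigoplus_\lambda\cE_\lambda$ is their algebraic sum. By elliptic regularity, $\cE\subseteq C^\infty(\Omega)$.

A \emph{spectrum generating algebra} for $H$ is a finite dimensional complex Lie algebra $\g$ of differential operators such that
\begin{itemize}
\item $1,H\in\g$ and $\g^*=\g$;
\item $\g\cE\subseteq\cE$, and $(A\varphi,\psi)=(\varphi,A^*\psi)$ for all $A\in\g$ and $\varphi,\psi\in\cE$;
\item $\cE$ is a finitely generated $\g$-module.
\end{itemize}
The last condition holds, in particular, when $\cE$ is an irreducible module or a finite sum of irreducible modules. The classical examples are the Smorodinsky--Winternitz systems \cite{FMSUW}.

\begin{example}\label{SW}
Let $0\leq r\leq n$, $\om_1,\dots,\om_n>0$ and $c_0\in\R$. Let $g_1,\dots,g_r\geq-\frac18$ be nonzero, and put
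\begin{equation}\label{pot}
V=c_0+\frac12\sum_{i=1}^n\om_i^2x_i^2+\sum_{j=1}^r\frac{g_j}{x_j^2}
\end{equation}
on $\Omega=\{x\mid x_1,\dots,x_r>0\}$. With $\nu_j=\frac12+(\frac14+2g_j)^{1/2}$, the space
\[
\cE=\C[x_1^2,\dots,x_r^2,x_{r+1},\dots,x_n]\,\psi_0,\qquad
\psi_0=x_1^{\nu_1}\cdots x_r^{\nu_r}e^{-\frac12\sum_i\om_ix_i^2},
\]
is spanned by an orthogonal basis of $L^2(\Omega)$ whose members are products of Laguerre and Hermite functions. They are eigenfunctions of $H$, and they define a self-adjoint extension of the required kind. Let
\[
\fa_j=\operatorname{span}\{x_j^2,\ x_j\pa_j+\tfrac12,\ -\tfrac12\pa_j^2+g_jx_j^{-2}\}\cong\fsl_2,\qquad 1\leq j\leq r,
\]
and let $\fq$ be the space of polynomials of degree at most two in $x_i,\pa_i$, $i>r$. Then $\fa_1\oplus\dots\oplus\fa_r\oplus\fq$ is a spectrum generating algebra, and $\psi_0$ generates $\cE$.
\end{example}

We show that there is nothing else. If $H$ has a spectrum generating algebra $\g$, then after a Euclidean motion $V$ is given by \eqref{pot} and $\g$ is contained in the algebra of Example \ref{SW}. The dimension $n$, the domain, the boundary conditions and the orders of the generators are all arbitrary. We do not know of an earlier classification in this generality. Our definition requires $H$ itself to lie in $\g$ and to have discrete spectrum, so it does not cover the use of $\mathfrak{so}(4,2)$ for the hydrogen atom. We also do not classify operators with a magnetic field or a curved metric. In the curved case there are further examples, coming from Jordan algebras \cite{HKM}.

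Section 2 contains the notation and three elementary lemmas. In Section 3 we split off the Heisenberg part of $\g$ and prove that no element of $\g$ has order greater than two (Theorem \ref{STR}). In Section 4 we use Casimir operators to show that the raising and lowering operators have constant leading coefficients. The potentials are classified in Theorem \ref{POT} of Section 5, and the algebras in Theorem \ref{ALG} of Section 6.

\section{Preliminaries}

From now on $\g$ is a spectrum generating algebra for $H$, and $\cA$ is the associative algebra of differential operators generated by $\g$. Adding a constant to $V$, we may assume that $H\geq1$. We fix $\lambda_0$ such that the finite dimensional space
\[
\cE'=\bigoplus_{\lambda\leq\lambda_0}\cE_\lambda
\]
generates $\cE$. An operator $K$ is \emph{Hermitian} if $K^*=K$.

\begin{lemma}\label{BASIC}
\begin{enumerate}[(a)]
\item A differential operator which annihilates $\cE$ is zero.
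\item Let $K\in\cA$ be Hermitian and commute with $H$. Then $\ad K$ is diagonalizable, with real eigenvalues, on every finite dimensional subspace of $\cA$ which it preserves.
\item An element of $\cA$ which commutes with $\g$ is a constant.
\item If $P,Q\in\cA$ commute with $H$ and $[P,Q]$ is a constant, then $[P,Q]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A\cE=0$ and $\varphi\in C_c^\infty(\Omega)$, then $A^*\varphi$ is orthogonal to the dense space $\cE$. Hence $A^*=0$.

(b) The space $\cE$ has an orthonormal basis of eigenvectors of $K$, with real eigenvalues $\kappa_a$. The map $\ad K$ multiplies the matrix entry $A_{ab}$ by $\kappa_a-\kappa_b$. Let $q$ be the minimal polynomial of $\ad K$ on the given subspace. For $A$ in this subspace, $A_{ab}\neq0$ implies $q(\kappa_a-\kappa_b)=0$. By (a), the product of $\ad K-\mu$ over the distinct real roots $\mu$ of $q$ annihilates $A$.

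(c) Such an element $P$ preserves $\cE'$, so $q(P)\cE'=0$ for some nonconstant polynomial $q$. Then $q(P)\cE=0$, and $q(P)=0$ by (a). Looking at principal symbols, we see that $P$ is a function. It takes finitely many values on the connected set $\Omega$, so it is constant.

(d) Take the trace on a nonzero eigenspace $\cE_\lambda$.
\end{proof}

By (b) we have a grading
\[
\g=\bigoplus_{\om\in\R}\g_\om,\qquad \g_\om=\{A\in\g\mid[H,A]=\om A\}.
\]
Here $\g_\om^*=\g_{-\om}$ and $\g_\om\cE_\lambda\subseteq\cE_{\lambda+\om}$. A differential operator $A$ with $[H,A]=\om A$ for some real $\om\neq0$ is called a \emph{ladder operator}. We write $\|A\|_\lambda$ for the norm of the restriction of $A$ to $\cE_\lambda$, and set it equal to zero if $\lambda$ is not an eigenvalue.

\begin{lemma}\label{REC}
Let $A\in\g_\om$ with $\om>0$, and let $K=[A^*,A]$. Then
\[
\|A^*\|_\lambda=\|A\|_{\lambda-\om},\qquad
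\|A\|_\lambda^2\leq\sum_{k\geq0}\|K\|_{\lambda-k\om}.
\]
In particular, a ladder operator in $\g$ which commutes with its adjoint is zero.
\end{lemma}

\begin{proof}
The maps $A:\cE_{\lambda-\om}\to\cE_\lambda$ and $A^*:\cE_\lambda\to\cE_{\lambda-\om}$ are adjoint, so they have the same norm. From $\|A\psi\|^2=\|A^*\psi\|^2+(K\psi,\psi)$ we get $\|A\|_\lambda^2\leq\|A\|_{\lambda-\om}^2+\|K\|_\lambda$. Now iterate, using that the spectrum is bounded below.
\end{proof}

The symbol of a differential operator is obtained by writing the coefficients on the left and replacing $\pa_i$ by $p_i$. For symbols we put
\[
\{P,Q\}=\pa_pP\cdot\pa_xQ-\pa_xP\cdot\pa_pQ,\qquad D=p\cdot\pa_x .
\]
The next lemma is the standard degree bound for Killing tensors.

\begin{lemma}\label{DEG}
Let $P(x,p)$ be smooth in $x\in\Omega$ and a homogeneous polynomial of degree $m$ in $p$. If $D^kP=0$, then $P$ is a polynomial in $x$ of degree less than $m+k$.
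\end{lemma}

\begin{proof}
The operators $D$ and $x\cdot\pa_p$ generate a copy of $\fsl_2$ acting on the polynomials in $x,p$ of a given total degree. Polynomials of bidegree $(N,m)$ have weight $N-m$, and $D$ lowers the weight by two. So $D^k$ is injective on them when $N-m\geq k$. At any point of $\Omega$, each homogeneous Taylor component of $P$ is annihilated by $D^k$. Hence all the $x$-derivatives of $P$ of order $m+k$ vanish.
\end{proof}

\section{Generators of spectrum generating algebras}

Let $\n$ be the largest nilpotent ideal of $\g$. It contains $1$ and is stable under $*$. Denote by $\fj\subseteq\cA$ the span of the products of two elements of $\n$, so that $\n\subseteq\fj$. Our aim in this section is the following result.

\begin{theorem}\label{STR}
\begin{enumerate}[(a)]
\item We have $\n=\C\oplus\fv$, where $\fv$ is spanned by ladder operators and the commutator is a nondegenerate $\C$-valued form on $\fv$. Thus $\fj\cong\fsp(\fv)\ltimes\n$.
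\item The space $\g+\fj$ is a spectrum generating algebra, and it is a direct sum of ideals $\s\oplus\fj$ with $\s$ semisimple. Every simple ideal of $\s$ is stable under $*$.
\item The algebra $\fj$ is generated by $1$ and its ladder operators. Every simple ideal of $\s$ is generated by its ladder operators.
\item Every element of $\g+\fj$ has order at most two, and every element of $\n$ has order at most one.
\end{enumerate}
\end{theorem}

The splitting in (b) is the usual way of removing a Heisenberg ideal, see \cite[\S4.6]{Di}. For the general structure theory of Lie algebras with unitary highest weight modules we refer to \cite{Ne}. We give direct proofs.

\begin{lemma}\label{AB}
An abelian ideal $\fa$ of $\g$ with $\fa^*=\fa$ consists of constants.
\end{lemma}

\begin{proof}
By Lemma \ref{REC}, $\fa$ contains no nonzero ladder operator, so $\fa\subseteq\g_0$. Let $P\in\fa$ be Hermitian. On $\g$ we have $(\ad P)^2=0$, and $\ad P$ is diagonalizable by Lemma \ref{BASIC}(b). Thus $P$ is central, and Lemma \ref{BASIC}(c) applies.
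\end{proof}

\begin{proof}[Proof of Theorem \ref{STR}(a) and (b)]
Let $\n^c$ be the last nonzero term of the lower central series $\n=\n^1\supseteq\n^2\supseteq\cdots$. If $c\geq3$, then $\n^{c-1}$ is abelian. It consists of constants by Lemma \ref{AB}, which is impossible because $\n^c\neq0$. So $[\n,\n]$ lies in the center of $\n$, and this center is $\C$ by Lemma \ref{AB}.

By Lemma \ref{BASIC}(d), $\n\cap\g_0$ is abelian. It also commutes with $\n\cap\g_\om$ for $\om\neq0$, since such brackets lie in $\C\cap\g_\om=0$. Hence $\n\cap\g_0=\C$, and (a) holds with $\fv=\bigoplus_{\om\neq0}\n\cap\g_\om$.

Since $\g$ normalizes $\n$, the space $\g+\fj$ is a Lie algebra and $\fj$ is an ideal in it. It lies in $\cA$ and is stable under $*$, so it is spectrum generating. Let $\fl$ be the centralizer of $\n$ in $\g+\fj$. Every derivation of $\n$ which annihilates $1$ is induced by an element of $\fj$, unique up to a constant. Therefore
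\[
\g+\fj=\fl+\fj,\qquad[\fl,\fj]=0,\qquad\fl\cap\fj=\C.
\]
The algebra $\fl/\C$ is a quotient of $\g/\n$, so it is reductive. Write $\fl=\s+\fz$, where $\s$ is a Levi subalgebra and $\fz$ is the preimage of the center of $\fl/\C$.

For $z\in\fz$, the map $a\mapsto[a,z]$ is a character of $\s$, so $[\s,\fz]=0$. Also $[H,\fz]\subseteq\C$, so $[H,\fz]=0$ by Lemma \ref{BASIC}(b), and then $[\fz,\fz]=0$ by Lemma \ref{BASIC}(d). Thus $\fz$ commutes with $\g$, and $\fz=\C$. This gives $\g+\fj=\s\oplus\fj$, and $\s=[\fl,\fl]$ is stable under $*$.

Suppose that a simple ideal $\s_i$ of $\s$ is not stable under $*$. Then $[\s_i,\s_i^*]=0$. By Lemma \ref{REC}, $\s_i$ commutes with $H$, and it acts on each $\cE_\lambda$ by normal matrices. A root vector of $\s_i$ acts nilpotently on $\cE_\lambda$, so it acts by zero. This contradicts Lemma \ref{BASIC}(a).
\end{proof}

\emph{Until the end of Section 5 we replace $\g$ by $\g+\fj$.} This does not change $\cA$, and it allows us to assume that $\g=\s\oplus\fj$.

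\begin{lemma}\label{CAS}
Let $\s_i$ be a simple ideal of $\s$. Its Casimir operator is a constant. It can be written as
\begin{equation}\label{cas}
\sum_aK_a^2+\sum_b(A_bA_b'+A_b'A_b),
\end{equation}
where the $K_a$ are Hermitian and form a basis of $\s_i\cap\g_0$, and the $A_b,A_b'\in\s_i$ are ladder operators.
\end{lemma}

\begin{proof}
The Casimir operator commutes with $\g$, so it is constant by Lemma \ref{BASIC}(c). The Killing form pairs $\s_i\cap\g_\om$ with $\s_i\cap\g_{-\om}$. By Lemma \ref{BASIC}(b), it is positive definite on the Hermitian elements of $\s_i\cap\g_0$. Take an orthonormal basis $\{K_a\}$ of this real space, and dual bases in the other components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STR}(c) and (d)]
(c) The ladder operators of $\s_i$ generate an ideal of $\s_i$, so it is enough to see that a nonzero one exists. If not, $\sum_aK_a^2$ is constant. The principal symbols of Hermitian operators of a given order are all real or all purely imaginary, so no cancellation occurs at the top order. Hence all the $K_a$ are functions and $\s_i$ is abelian, a contradiction.

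The same argument with ideals applies to the span of the elements $uv+vu$, $u,v\in\fv$. If $\fv\neq0$, this span is a simple algebra, stable under $\ad H$, and it contains the square of every ladder operator in $\fv$. Together with (a), this proves the claim for $\fj$.

(d) Let $\g_+=\bigoplus_{\om>0}\g_\om$, and let $\delta$ be the least positive eigenvalue of $\ad H$. The space $\cE'$ is stable under $\g_\om$ for all $\om\leq0$. So the PBW theorem gives $\cE=U(\g_+)\cE'$. It follows that $\cE_\lambda$ is a subquotient of the $\g_0$-module
\[
\bigoplus_{k\leq\lambda/\delta}\g_+^{\otimes k}\otimes\cE'.
\]
The eigenvalues of a fixed element of $\g_0$ on this module are $O(\lambda)$. Hence $\|K\|_\lambda=O(\lambda)$ for Hermitian $K\in\g_0$.

By Lemma \ref{REC}, we get $\|A\|_\lambda=O(\lambda)$ for every $A\in\g_\om$. If $A\in\n\cap\g_\om$, then $[A^*,A]$ is constant, and $\|A\|_\lambda=O(\lambda^{1/2})$. An element of $\g_\om$ maps distinct eigenspaces to orthogonal spaces. Therefore, for each $A\in\g$ there is a constant $C$ such that
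\begin{equation}\label{bound}
\|A\psi\|\leq C\|H^\theta\psi\|,\qquad\psi\in\cE,
\end{equation}
where $\theta=1$ in general and $\theta=\frac12$ for $A\in\n$.

Let $\varphi\in C_c^\infty(\Omega)$, and let $\varphi_N$ be its orthogonal projection to $\bigoplus_{\lambda\leq N}\cE_\lambda$. For $\psi\in\cE$ and $N$ large,
\[
(A\varphi,\psi)=(\varphi,A^*\psi)=(\varphi_N,A^*\psi)=(A\varphi_N,\psi).
\]
Since $\cE$ is dense, \eqref{bound} holds for $\varphi$ as well. Now take $\varphi=e^{it\xi\cdot x}\chi$ with $\chi\in C_c^\infty(\Omega)$, and let $t\to\infty$. Then $\|H\varphi\|$ and $\|H^{1/2}\varphi\|^2=(H\varphi,\varphi)$ are both $O(t^2)$. So the order of $A$ is at most $2\theta$.
\end{proof}

The proof of Theorem \ref{STR} does not use the special form of $H$. It applies equally to a scalar Schr\"odinger operator with a magnetic field on any connected Riemannian manifold.

\section{Ladder operators}

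We now examine the operators of order at most two. The result is as follows.

\begin{proposition}\label{CONST}
Every ladder operator in $\g$ has the form
\begin{equation}\label{form}
A=\sum_{i,k}S_{ik}\pa_i\pa_k+\sum_ib_i\pa_i+c,
\end{equation}
where $S$ is a constant symmetric matrix and $b$ is an affine vector field.
\end{proposition}

Let $A$ be any operator \eqref{form}, with $S$ symmetric but not necessarily constant. We also write $S$ and $b$ for the symbols $\sum S_{ik}p_ip_k$ and $\sum b_ip_i$, and $V''$ for the Hessian of $V$. Comparing the terms of orders $3,2,1,0$, we find that $[H,A]=\om A$ is equivalent to
\begin{align}
DS&=0,\label{e3}\\
-\tfrac12\Delta S-Db&=\om S,\label{e2}\\
-\tfrac12\Delta b-\nabla c-2S\nabla V&=\om b,\label{e1}\\
-\tfrac12\Delta c-\tr(SV'')-b\cdot\nabla V&=\om c.\label{e0}
\end{align}

\begin{lemma}\label{LOW}
Assume that $[H,A]=\om A$. Then $S$ is a polynomial in $x$ of degree at most two. If $\om\neq0$, then $S$ has degree at most one, $b$ has degree at most two, $Db=-\om S$, and the homogeneous quadratic part $X$ of $b$ satisfies $x\cdot X(x)=0$. If moreover $S=0$, then $b$ is constant and $c$ is affine.
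\end{lemma}

\begin{proof}
The first claim follows from \eqref{e3} and Lemma \ref{DEG}. So $\Delta S$ does not depend on $x$, and applying $D$ to \eqref{e2} gives $D^2b=0$. By Lemma \ref{DEG}, $b$ has degree at most two, and $0=D^2b=2p\cdot X(p)$.

Let $\om\neq0$. Then \eqref{e2} shows that $S$ has degree at most one, so that $\Delta S=0$ and $Db=-\om S$. If $S=0$, then $b$ is affine with a skew-symmetric Jacobian matrix. By \eqref{e1} it is also a gradient. So $b$ is constant and $c$ is affine.
\end{proof}

\begin{lemma}\label{POS}
Let $X$ be a real homogeneous quadratic vector field on $\R^n$ with $x\cdot X(x)=0$. Regard $\{DX,X\}$ as a quadratic form in $p$ depending on $x$. Then
\[
\int_{|x|\leq1}\tr\{DX,X\}\,dx\geq0,
\]
with equality only for $X=0$.
\end{lemma}

\begin{proof}
Let $L$ be the Jacobian matrix of $X$. Then $DX=p\cdot Lp$, and
\[
\{DX,X\}=(L+L^T)p\cdot L^Tp-X\cdot\nabla(p\cdot Lp).
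\]
The trace is $\frac12|L+L^T|^2-X\cdot\nabla\dv X$. Since $X$ is tangent to the unit sphere, its integral equals
\[
\int_{|x|\leq1}\Big(\tfrac12|L+L^T|^2+(\dv X)^2\Big)\,dx.
\]
If this is zero, then $DX=0$, and $X=0$ by Lemma \ref{DEG}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CONST}]
By Theorem \ref{STR} and Lemma \ref{LOW}, the elements of $\n$ are linear combinations of $1$, the $x_i$ and the $\pa_i$. This settles the ladder operators in $\fj$. It remains to consider a simple ideal $\s_i$ of $\s$.

For $B\in\g$, let $S_B$ be the part of the symbol of $B$ which is quadratic in $p$. The terms of order four in \eqref{cas} give the polynomial identity
\[
\sum_aS_{K_a}^2+2\sum_bS_{A_b}S_{A_b'}=0.
\]
By Lemma \ref{LOW}, the second sum has degree at most two in $x$. The $S_{K_a}$ are real, so they have degree at most one in $x$. Hence the same is true of $S_K$ for every $K\in\s_i\cap\g_0$.

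Let $A\in\s_i\cap\g_\om$ with $\om\neq0$, and apply this to $K=[A^*,A]$. Keep the notation of Lemma \ref{LOW}. The symbol of $A^*$ has second order part $\bar S$, and its first order part $b^*$ differs from $-\bar b$ by a term independent of $x$. Since $S$ is affine in $x$, we have
\[
S_K=\{\bar S,b\}+\{b^*,S\}.
\]
The part of $S$ which is linear in $x$ is $-\om^{-1}DX$. Write $X=X_1+iX_2$ with $X_1,X_2$ real. Then the part of $S_K$ which is quadratic in $x$ equals
\[
-\om^{-1}\big(\{D\bar X,X\}+\{DX,\bar X\}\big)
=-2\om^{-1}\big(\{DX_1,X_1\}+\{DX_2,X_2\}\big).
\]
We have seen that it vanishes, so $X=0$ by Lemma \ref{POS}. Thus $b$ is affine and $S=-\om^{-1}Db$ is constant.
\end{proof}

\section{Potentials with a spectrum generating algebra}

This section is devoted to the classification of the potentials.

\begin{theorem}\label{POT}
Suppose that $H$ has a spectrum generating algebra $\g$. Then, in suitable orthonormal affine coordinates, $V$ is given by \eqref{pot} with all $\om_i>0$ and all $g_j\geq-\frac18$ nonzero, and
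\[
\g\subseteq\fa_1\oplus\dots\oplus\fa_r\oplus\fq
\]
in the notation of Example \ref{SW}. Conversely, each of these potentials has a spectrum generating algebra for the domain and the extension given in that example.
\end{theorem}

Let $\cR$ be the set of real and imaginary parts of the ladder operators in $\g$. Since $H$ has real coefficients, the elements of $\cR$ are again ladder operators, although they need not lie in $\g$. By Theorem \ref{STR}(c), $\g$ is contained in the complex Lie algebra generated by $1$ and $\cR$.

Let $A\in\cR$ be written as in \eqref{form}. By Proposition \ref{CONST} and Lemma \ref{LOW},
\[
b=Bx+\beta,\qquad B=-\om S+R,
\]
where $R$ is a real skew-symmetric matrix. Equation \eqref{e1} becomes
\begin{equation}\label{gradc}
\nabla c=-2S\nabla V-\om b.
\end{equation}
The Jacobian matrix of the right hand side must be symmetric, that is,
\begin{equation}\label{v1}
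V''S-SV''=\om R.
\end{equation}
Substituting \eqref{gradc} in \eqref{e0} gives $\om c=\frac12\om\tr B-b\cdot\nabla V$. Taking the gradient and using \eqref{gradc} again, we get
\begin{equation}\label{v2}
V''b-(3\om S+R)\nabla V=\om^2b.
\end{equation}
For $u\in\R^n$, let $T(u)$ be the derivative of $V''$ in the direction $u$. It is a symmetric matrix depending on $x$, and $T(u)v=T(v)u$. The Jacobian matrix of \eqref{v2} is
\begin{equation}\label{v3}
T(b)+V''B-(3\om S+R)V''=\om^2B.
\end{equation}

Let $\cT$ be the set of the values of all the $T(u)$ at all points of $\Omega$, and let $W$ be their common kernel. Thus $w\in W$ if and only if $T(w)=0$ identically. Choose an orthogonal decomposition
\[
\R^n=U_1\oplus\dots\oplus U_r\oplus W,
\]
where the $U_j$ are minimal nonzero $\cT$-invariant subspaces. Fix $j$. We use the indices $j$ and $\perp$ for components and matrix blocks with respect to $U_j\oplus U_j^\perp$.

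If $u\in U_j$ and $v\in U_j^\perp$, then $T(u)v=T(v)u$ lies in both subspaces, so it is zero. Hence $T(u)$ has only a $jj$ block and $T(v)$ has only a $\perp\perp$ block. In particular, $G=V''_{j\perp}$ is constant.

\begin{lemma}\label{BLOCK}
Let $A\in\cR$. Then $S$ acts on $U_j$ as a scalar $s$, and $R$ vanishes on $U_j$. If $s=0$, then $b_j=0$. If $s\neq0$, then $G=0$ and
\begin{equation}\label{euler}
V''_{jj}\,y+3\nabla_jV=\om^2y,\qquad\text{where }y=x_j-\frac{\beta_j}{\om s}\in U_j.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{v1}, $S$ commutes with $\cT$. The images of the values of $T(u)$, $u\in U_j$, span a nonzero $\cT$-invariant subspace of $U_j$, so they span $U_j$. Hence $S$ preserves $U_j$. Its eigenspaces there are $\cT$-invariant, so it acts as a scalar $s$.

The $jj$ block of \eqref{v1} gives $R_{jj}=0$. The $j\perp$ block of \eqref{v3} shows that
\[
V''_{jj}R_{j\perp}-R_{j\perp}V''_{\perp\perp}
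\]
is constant. Differentiating in a direction $u\in U_j$, we obtain $T(u)R_{j\perp}=0$. So the image of $R_{j\perp}$ lies in $U_j\cap W=0$. Thus $R$ vanishes on $U_j$, and $b_j=-\om sx_j+\beta_j$.

If $s=0$, the $jj$ block of \eqref{v3} reads $T(\beta_j)=0$. Hence $\beta_j\in U_j\cap W=0$.

Let $s\neq0$. The $j\perp$ blocks of \eqref{v1} and \eqref{v3} are now
\[
GS_{\perp\perp}=sG,\qquad G(-\om S_{\perp\perp}+R_{\perp\perp})=3\om sG.
\]
So $G(R_{\perp\perp}-4\om s)=0$. A real skew-symmetric matrix has no nonzero real eigenvalue, and therefore $G=0$. Finally, \eqref{euler} is the $j$ component of \eqref{v2}.
\end{proof}

There exists $A\in\cR$ with $s\neq0$. Otherwise every element of $\cR$, and hence $H$, would commute with the linear functions of $x_j$. In particular, $G=0$.

The function $y$ and the number $\om^2$ in \eqref{euler} do not depend on the choice of $A$. Indeed, differentiating \eqref{euler} twice gives $(y\cdot\nabla)T(u)=-5T(u)$ for $u\in U_j$. Suppose that \eqref{euler} also holds with $y+\eta$ and $\om'$ in place of $y$ and $\om$. Subtracting and differentiating once, we see that $T(\eta)$ acts on $U_j$ as the constant $\om'^2-\om^2$. Applying $y\cdot\nabla$ gives $T(\eta)=0$. Hence $\eta=0$ and $\om'^2=\om^2$.

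Put $\om_j=|\om|/2$, $d=\dim U_j$ and
\[
F_j=\tfrac12\om_j^2|y|^2-\tfrac12\,y\cdot\nabla_jV.
\]
From \eqref{euler} and $G=0$ we obtain
\begin{equation}\label{F}
\nabla_jV=\om_j^2y+\nabla_jF_j,\qquad y\cdot\nabla_jF_j=-2F_j,\qquad\nabla_\perp F_j=0.
\end{equation}
So the space
\[
\fa_j=\operatorname{span}\{|y|^2,\ y\cdot\nabla_j+\tfrac d2,\ -\tfrac12\Delta_y+F_j\}
\]
is a Lie algebra isomorphic to $\fsl_2$.

\begin{lemma}\label{DIM}
We have $d=1$, and $\fa_j$ is a simple ideal of $\s$. All the other simple ideals of $\s$, and $\fj$, commute with $y$ and $\pa_y$.
\end{lemma}

\begin{proof}
Let $\cD_j$ be the algebra of differential operators which commute with the components of $y$ and of $\nabla_j$. It commutes with $\fa_j$. The three given generators of $\fa_j$ are linearly independent over $\cD_j$, as one sees by taking two successive commutators with a component of $y$.

Let $A\in\cR$. By Lemma \ref{BLOCK}, \eqref{gradc} and \eqref{F},
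\begin{equation}\label{split}
A-s\Big(\Delta_y-2F_j-\om\big(y\cdot\nabla_j+\tfrac d2\big)+\om_j^2|y|^2\Big)\in\cD_j.
\end{equation}
Hence $\g\subseteq\fa_j\oplus\cD_j$, and the projection $\pi:\g\to\fa_j$ is a homomorphism of Lie algebras. It is nonzero because $H\notin\cD_j$. The elements of $\fv$ have $s=0$, so $\fj\subseteq\cD_j$. Therefore $\pi$ is nonzero on some simple ideal $\s_i$ of $\s$, and it maps this ideal isomorphically onto $\fa_j$.

Let $a_1,a_2,a_3$ be an orthonormal basis for the Killing form of $\fa_j$, and let $a_k+d_k\in\s_i$ with $d_k\in\cD_j$. By Lemma \ref{CAS},
\[
\sum_ka_k^2+2\sum_ka_kd_k+\sum_kd_k^2
\]
is a constant. Taking its commutator with $a\in\fa_j$ gives $\sum_k[a,a_k]d_k=0$. By the independence noted above, and since $\fa_j$ has trivial center, all the $d_k$ vanish. So $\s_i=\fa_j$, and $\sum_ka_k^2$ is a constant.

The second order part of the symbol of $\sum_ka_k^2$ is a nonzero multiple of $|y|^2|p_j|^2-(y\cdot p_j)^2$, where $p_j$ is the component of $p$ in $U_j$. This vanishes on an open set only if $d=1$. Finally, the other ideals commute with $\fa_j$, so $\pi$ vanishes on them.
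\end{proof}

\begin{proof}[Proof of Theorem \ref{POT}]
The converse is Example \ref{SW}. For the direct statement, we use the function $y$ attached to $U_j$ as the coordinate $x_j$, for $1\leq j\leq r$, and we let $w=(x_{r+1},\dots,x_n)$ be orthonormal coordinates on $W$.

By \eqref{F}, $x_j^2F_j$ is a constant $g_j$. It is nonzero, because $\cT$ does not vanish on $U_j$. Thus
\[
V=\sum_{j=1}^r\Big(\frac12\om_j^2x_j^2+\frac{g_j}{x_j^2}\Big)+Q(w),
\]
where $Q$ has constant Hessian. Write $\s=\fa_1\oplus\dots\oplus\fa_r\oplus\s'$. By Lemma \ref{DIM}, Proposition \ref{CONST} and \eqref{gradc}, the ladder operators of $\s'\oplus\fj$ lie in $\fq$. So $\s'\oplus\fj\subseteq\fq$ by Theorem \ref{STR}(c). It remains to check the inequalities.

Let $\cL$ be the span of $1$ and the $x_i,\pa_i$ with $i>r$. It is a module for $\s'\oplus\fj$ under commutators. Let $H'\in\s'$ and $H''\in\fj$ be the components of $H$. The map $\ad H'$ is diagonalizable on $\s'$ with real eigenvalues, so it has the same property on every finite dimensional $\s'$-module. By Theorem \ref{STR}(a), $\cL$ is the sum of $\n$ and the centralizer of $\n$ in $\cL$. The map $\ad H''$ agrees with $\ad H$ on $\n$ and vanishes on this centralizer. Since $H'$ and $H''$ commute, $\ad H$ is diagonalizable on $\cL$ with real eigenvalues.

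If $e$ is an eigenvector of the Hessian of $Q$ with eigenvalue $\mu$, then
\[
[H,e\cdot w]=-e\cdot\nabla\neq0,\qquad(\ad H)^2(e\cdot w)\equiv\mu\,e\cdot w\pmod{\C}.
\]
Reality of the eigenvalues gives $\mu\geq0$, and diagonalizability excludes $\mu=0$. So a rotation and a translation of $W$ bring $V$ to the form \eqref{pot} with all $\om_i>0$.

Fix $j\leq r$, and put $H_j=-\frac12\pa_j^2+\frac12\om_j^2x_j^2+g_jx_j^{-2}\in\fa_j$. It is Hermitian and commutes with $H$. Choose $\psi\neq0$ in the lowest eigenspace of $H$ with $H_j\psi=\lambda\psi$, $\lambda\in\R$. The operator
\[
H_j-\om_j^2x_j^2-\om_j(x_j\pa_j+\tfrac12)
\]
lies in $\g_{-2\om_j}$, so it annihilates $\psi$. Hence $x_j\pa_j\psi=(\nu-\om_jx_j^2)\psi$, where $\nu=\lambda/\om_j-\frac12$ is real. Substituting this in $H_j\psi=\lambda\psi$ gives $2g_j=\nu(\nu-1)\geq-\frac14$.
\end{proof}

\begin{corollary}\label{SMOOTH}
Let $\Omega=\R^n$. Then $H$ has a spectrum generating algebra if and only if $V$ is a quadratic polynomial with positive definite Hessian.
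\end{corollary}

\begin{proof}
Since $V$ is smooth on $\R^n$, we must have $r=0$ in Theorem \ref{POT}. Conversely, for such $V$ the operator $H$ is essentially self-adjoint on $C_c^\infty(\R^n)$, and Example \ref{SW} applies.
\end{proof}

For instance, a smooth nonquadratic potential has no spectrum generating algebra even when it has ladder operators of higher order. The same is true of the Calogero potential
\[
\tfrac12\om^2|x|^2+g\sum_{i<k}(x_i-x_k)^{-2},\qquad g\neq0,\quad n\geq3,
\]
on a chamber, since its singular hyperplanes are not mutually orthogonal.

\section{Spectrum generating algebras in general}

We return to an arbitrary spectrum generating algebra $\g$, with $\n$ and $\fj$ as in Section 3. The algebras $\g$ and $\g+\fj$ generate the same associative algebra, and the latter is described by the following theorem. As usual, $\fsp_2=\fsl_2$.

\begin{theorem}\label{ALG}
Let $\g$ be a spectrum generating algebra for a Schr\"odinger operator in $n$ variables. Then there are integers $k_0\geq0$ and $k_1,\dots,k_m\geq1$ with $k_0+k_1+\dots+k_m=n$ such that $\n$ is the Heisenberg algebra of dimension $2k_0+1$ and
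\[
\g+\fj\cong(\fsp_{2k_0}\ltimes\n)\oplus\fsp_{2k_1}\oplus\dots\oplus\fsp_{2k_m}.
\]
All these algebras occur. In particular, $\dim\g\leq(n+1)(2n+1)$, and the reductive spectrum generating algebras are, up to isomorphism, exactly the algebras
\[
\C\oplus\fsp_{2k_1}\oplus\dots\oplus\fsp_{2k_m},\qquad k_1+\dots+k_m=n.
\]
\end{theorem}

We keep the notation $\s'$ and $\cL$ from the proof of Theorem \ref{POT}. For $u,v\in\cL$, write $\langle u,v\rangle$ for the constant $[u,v]$. This is a symplectic form on $\cL/\C$. The next lemma is related to Kostant's work \cite{K} on Casimir elements which become scalar in a Weyl algebra. We prove the case that we need.

\begin{lemma}\label{SP}
Let $\s_i$ be a simple ideal of $\s'$. Then $\s_i\cong\fsp_{2k}$ for some $k\geq1$, and $\cL_i=[\s_i,\cL]$ is its natural module of dimension $2k$.
\end{lemma}

\begin{proof}
The action on $\cL/\C$ is nontrivial, since $\s_i\subseteq\fq$ is simple. Define a symmetric bilinear map $\mu$ from $\cL/\C$ to the dual space of $\s_i$ by
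\[
\mu(u,v)(a)=\langle[a,u],v\rangle.
\]
Filter the Weyl algebra by the total degree in the $x_l$ and $\pa_l$, and identify $\cL/\C$ with its dual. Up to a fixed nonzero factor, the leading term of $a\in\s_i$ is the quadratic form $v\mapsto\mu(v,v)(a)$. The Casimir operator of $\s_i$ is constant, so its term of degree four vanishes. This means that $\mu(v,v)$ is isotropic for the Killing form, for every $v$.

Let $\lambda\neq0$ be a weight of $\cL/\C$ with respect to a Cartan subalgebra of $\s_i$. Let $v_+\neq0$ have weight $\lambda$, and choose $v_-$ of weight $-\lambda$ with $\langle v_+,v_-\rangle=1$. Then $\mu(v_+,v_-)=\lambda$, extended by zero on the root spaces, while $\mu(v_\pm,v_\pm)$ has weight $\pm2\lambda$. For $v=v_++v_-$, isotropy gives
\[
4(\lambda,\lambda)+2\big(\mu(v_+,v_+),\mu(v_-,v_-)\big)=0.
\]
Hence $\mu(v_+,v_+)\neq0$, and $2\lambda$ is a root. Moreover, $v_+\mapsto\mu(v_+,v_+)$ is a complex quadratic form on the weight space of $\lambda$ with no nontrivial zero. So this weight space has dimension one.

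A root can be twice a weight only in type $C_k$, $k\geq1$, where such roots are the long roots $\pm2\varepsilon_l$. Thus $\s_i\cong\fsp_{2k}$, and the nonzero weights of $\cL$ are the $\pm\varepsilon_l$, each with multiplicity one. So $\cL$ is the sum of the natural module and a trivial module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALG}]
By Theorem \ref{STR} and Lemmas \ref{DIM} and \ref{SP}, the algebra $\g+\fj$ has the stated form, with one summand $\fsp_2$ for each $\fa_j$. We have to compute the sum of the $k_i$.

For each simple ideal $\s_i$ of $\s'$, the space $\cL$ is the orthogonal direct sum of $\cL_i$ and the invariants of $\s_i$. Every other simple ideal acts on the irreducible module $\cL_i$ by scalars, hence by zero. Also, $\s'$ commutes with $\fv$. So $\fv$ and the $\cL_i$ are mutually orthogonal nondegenerate subspaces of $\cL$.

An element of $\cL$ orthogonal to all of them commutes with $\s'$, with $\fj$ and with the $\fa_j$. Hence it commutes with $H$. Since the Hessian of $Q$ is positive definite, it is a constant. Therefore $\cL=\C\oplus\fv\oplus\bigoplus_i\cL_i$. Comparing dimensions and adding the $r$ summands $\fa_j$, we get $k_0+\dots+k_m=n$.

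By Theorem \ref{POT},
\[
\dim\g\leq3r+(n-r+1)(2n-2r+1)\leq(n+1)(2n+1).
\]
If $\g$ is reductive, then $\n$ is its center. So $\fj=\n=\C$ and $k_0=0$.

For the existence, take $V=\frac12|x|^2$ on $\R^n$, and divide the variables into groups of sizes $k_0,k_1,\dots,k_m$. For the first group take all the polynomials of degree at most two in the $x_l,\pa_l$. For each of the other groups take the symmetrized homogeneous quadratic ones. Their sum contains $1$ and $H$ and has the stated form. It generates $\cE=\C[x]e^{-|x|^2/2}$ from the finitely many functions $x^\alpha e^{-|x|^2/2}$ with $\alpha\in\{0,1\}^n$. Hence it is spectrum generating.
\end{proof}

\end{document}
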